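# Attainment of hL and hd in Boolean algebras, without forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosłanowski and Shelah forced Boolean algebras in which equivalent definitions of the hereditary Lindelöf degree hL, or of the hereditary density hd, differ in attainment. For each function they asked whether such an algebra can be constructed from cardinal arithmetic. We answer both questions affirmatively. We also determine all implications between the attainment properties of hL, completing the solution of Monk's Problem 50. For hd (Monk's Problem 54) we do the same under a weak covering hypothesis.

## 1. Introduction

Let $B$ be an infinite Boolean algebra, identified with the clopen algebra of its Stone space $X$. We write $L,d,\pi,w,s$ for Lindelöf degree, density, π-weight, weight and spread. Thus $L(Y)$ is the least infinite $\theta$ such that every open cover of $Y$ has a subcover of size at most $\theta$.

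A sequence $\langle (y_\alpha,a_\alpha):\alpha<\lambda\rangle$ with $y_\alpha\in a_\alpha\in B$ is *right-separated* if $y_\beta\notin a_\alpha$ for all $\beta>\alpha$. It is *left-separated* if $y_\beta\notin a_\alpha$ for all $\beta<\alpha$. By compactness, these notions agree with the algebraic ones in [RS].

For an uncountable cardinal $\lambda$ consider the following statements, numbered as in [M, RS].

| | Statement |
|---|---|
| (S) | $X$ has a discrete subspace of size $\lambda$. |
| (L1) | Some ideal of $B$ has cofinality $\lambda$; equivalently, $L(G)=\lambda$ for some open $G\subseteq X$. |
| (L7) | There is a right-separated sequence of length $\lambda$. |
| (L0) | $L(Y)=\lambda$ for some $Y\subseteq X$. |
| (D8) | $d(F)=\lambda$ for some closed $F\subseteq X$. |
| (D0) | $d(Y)=\lambda$ for some $Y\subseteq X$. |
| (D7) | $\pi(F)=\lambda$ for some closed $F\subseteq X$; equivalently, some quotient of $B$ has algebraic density $\lambda$. |
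| (D5) | There is a left-separated sequence of length $\lambda$. |

For $\lambda=\mathrm{hL}(B)$, respectively $\lambda=\mathrm{hd}(B)$, these say that the supremum in the corresponding definition is attained. Countable values are always attained. Monk's Problems 50 and 54 [M] ask for all implications among the attainment properties of hL and of hd. His other definitions of hL reduce to the three above [M, pp. 190–191].

### Previous results

For the respective values of $\lambda$, the elementary implications are
$$\mathrm{(S)\Rightarrow(L1)\Rightarrow(L7)},\qquad \mathrm{(L1)\Rightarrow(L0)},\qquad \mathrm{(S)\Rightarrow(D8)\Rightarrow(D0)\Rightarrow(D7)\Rightarrow(D5)}.$$

* If $2^{\operatorname{cf}\lambda}<\lambda$, all the suprema are attained (Shelah [S1]; see [RS]).
* Shelah [S3, §4] used cardinal arithmetic at a singular strong limit cardinal to construct algebras in which (S), (L7) and (D5) all fail.
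* The main theorems of Rosłanowski and Shelah [RS] give the consistency of "(L7) but not (L1)" and of "(D5) but not (D7)". Each uses a forcing designed for the purpose. After each theorem they ask whether cardinal arithmetic assumptions suffice. They leave open the position of (L0) and the remaining implications for hd.
* A theorem of Juhász and Shelah [JS], in the form quoted in [JMSS, §3], gives (D7)⇒(D0).

I know of no further progress on these questions.

### New results

Write $g<^*h$ if $g(\varepsilon)<h(\varepsilon)$ for all sufficiently large $\varepsilon$. A *scale* at a singular cardinal $\mu$ is a $<^*$-increasing, $<^*$-cofinal sequence in a product $\prod_{\varepsilon<\operatorname{cf}\mu}\mu_\varepsilon$, where the $\mu_\varepsilon$ are regular cardinals increasing to $\mu$.

**Theorem A.** *Let $\lambda$ be singular and $\kappa=\operatorname{cf}\lambda$. Assume one of the following.*

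*(a) $\lambda\le 2^{\aleph_0}$, and there is an unbounded $<^*$-increasing $\kappa$-sequence of increasing functions in ${}^\omega\omega$.*

*(b) $\mu$ is a singular strong limit cardinal, $\mu<\kappa<\lambda\le2^\mu$, and there is a scale of length $\kappa$ at $\mu$.*

*Then there are Boolean algebras $B^r$ and $B^\ell$, each with cardinality, spread, hL and hd equal to $\lambda$, such that:*

1. *in both, (L0) holds while (L1) and (D7) fail;*
2. *in $B^r$, (L7) holds and (D5) fails;*
3. *in $B^\ell$, (D5) holds and (L7) fails.*

**Corollary.** *Such algebras exist:*

1. *whenever $\mu$ is a singular strong limit cardinal and $\mu^+=\operatorname{cf}\lambda<\lambda\le 2^\mu$;*
2. *for some $\lambda<\mathfrak c=2^{\aleph_0}$, whenever $\mathfrak c$ is singular and $\mathfrak c=\aleph_{\mathfrak c}$;*
3. *for any prescribed singular $\lambda$ of uncountable cofinality, in a ccc extension.*

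*Proof.* Every singular $\mu$ has a scale of length $\mu^+$ [S2, Ch. II]. This gives 1.

The bounding number $\mathfrak b$ is regular, $\mathfrak b\le\mathfrak c$, and a sequence as in (a) exists for $\kappa=\mathfrak b$. In 2 we therefore have $\mathfrak b<\mathfrak c$, and $\lambda=\aleph_{\mathfrak b+\mathfrak b}$ (ordinal sum) satisfies (a).

For 3, add $\lambda$ Cohen reals and then iterate Hechler forcing $\operatorname{cf}\lambda$ times with finite support. This makes $\mathfrak b=\operatorname{cf}\lambda$. ∎

Each of parts 1 and 2 answers both problems of [RS]. The hypothesis of part 2 needs no large cardinals: add $\theta$ Cohen reals to a model of GCH, where $\theta=\aleph_\theta$ has cofinality $\omega_1$.

A *Luzin set* is an uncountable subset of the Cantor space that meets every nowhere dense set in a countable set.

**Theorem B.** *In ZFC, $\mathrm{(L1)\Rightarrow(L7)\Rightarrow(L0)}$. If there is a Luzin set of size $\lambda=\aleph_{\omega_1}$, then each of the four combinations of truth values allowed by these implications occurs in an algebra with $|B|=\mathrm{hL}(B)=\lambda$.*

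Adding $\aleph_{\omega_1}$ Cohen reals produces such a Luzin set. So Theorem B settles Problem 50.

Following Rinot [R1, R2], call a singular $\lambda$ *prevalent* if, for some $\theta<\lambda$, there is a family of $\lambda$ sets of size at most $\theta$ such that every subset of $\lambda$ of size less than $\operatorname{cf}\lambda$ is contained in one of them.

This is a weak hypothesis. If $0^\#$ does not exist, every singular $\lambda$ is prevalent: by Jensen's covering lemma, the bounded constructible subsets of $\lambda$ of size at most $\operatorname{cf}\lambda+\aleph_1$ form such a family.

**Theorem C.** *Let $\lambda=\mathrm{hd}(B)$. If $\lambda$ is singular and prevalent, then (S), (D8), (D0) and (D7) are equivalent. If $\lambda$ is regular, then (D8), (D0), (D7) and (D5) are equivalent.*

The singular case is the new part. When all singular cardinals are prevalent, we obtain
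$$\mathrm{(D8)\Leftrightarrow(D0)\Leftrightarrow(D7)\Rightarrow(D5)}.$$
By part 3 of the Corollary, applied over the constructible universe, that hypothesis does not reverse the last arrow. The one implication I leave undecided is (D0)⇒(D8) at a singular cardinal that is not prevalent.

**Notation.** For singular $\lambda$ we always put $\kappa=\operatorname{cf}\lambda$. We fix regular cardinals $\chi_i>\kappa$, for $i<\kappa$, increasing to $\lambda$. A *Boolean space* is a compact zero-dimensional Hausdorff space.

## 2. Splitting points

All our examples use the following construction, a two-point version of Fedorchuk's resolutions.

Let $Z$ be a Boolean space and $E\subseteq Z$. For each $e\in E$, let $U_e$ be a relatively clopen subset of $Z\setminus\{e\}$. Put
$$X=\{(z,t)\in Z\times 2^E:\ \text{for all } e\in E\setminus\{z\},\ \ t(e)=1\iff z\in U_e\}.$$
For $z\ne e$, membership in $U_e$ is constant near $z$. Hence $X$ is closed in $Z\times 2^E$, and so is a Boolean space.

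Let $p:X\to Z$ be the projection. A point outside $E$ has one preimage. A point $e\in E$ has two: $e^+$, with $t(e)=1$, and $e^-$, with $t(e)=0$. For $H\subseteq E$ write $H^\pm=\{e^\pm:e\in H\}$.

The clopen algebra $B$ of $X$ is generated by the sets $p^{-1}[c]$, for $c\subseteq Z$ clopen, and the sets
$$x_e=\{e^+\}\cup p^{-1}[U_e].$$
If $z\neq e$, then $z$ has a clopen neighbourhood $c$ such that $p^{-1}[c]$ is contained in $x_e$ or disjoint from it. So, as $c$ ranges over the clopen neighbourhoods of $p(x)$, the following sets form a neighbourhood base at $x$:
$$
\begin{cases}
p^{-1}[c]&\text{if }p(x)\notin E,\\
\{e^+\}\cup p^{-1}[c\cap U_e]&\text{if }x=e^+,\\
\{e^-\}\cup p^{-1}[c\setminus(U_e\cup\{e\})]&\text{if }x=e^-.
\end{cases}\tag{1}
$$
In particular:

(†) Every $x\in X$ has a base of neighbourhoods $N$ such that $N\setminus\{x\}$ is the full preimage of an open subset of $Z$.

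**Lemma 1.** *Let $\lambda$ be singular and $w(Z)\le\kappa$. Suppose that $E$ is the disjoint union of sets $E_i$ $(i<\kappa)$, where $|E_i|=\chi_i$ and $U_e\cap E_i=\emptyset$ for all $e\in E_i$. Then:*

1. *each $E_i^+$ is discrete, and $|B|=s(B)=\mathrm{hL}(B)=\mathrm{hd}(B)=\lambda$;*
2. *$X\setminus E^+$ is a union of $\kappa$ subspaces of weight at most $\kappa$;*
3. *each of (L1) and (D7) implies (S).*

*Proof.* Note that $Z$ has at most $\kappa$ clopen sets.

1\. For $e\in E_i$ we have $x_e\cap E_i^+=\{e^+\}$. So $E_i^+$ is discrete and $s(B)\ge\lambda$. Also $|B|\le\lambda$, and both hL and hd lie between $s(B)$ and $|B|$.

2\. By (1), $p$ is a homeomorphic embedding on $p^{-1}[Z\setminus E]$. Since $U_e\cap E_i=\emptyset$ for $e\in E_i$, it is also a homeomorphic embedding on each $E_i^-$.

3\. Let $G\subseteq X$ be open. Let $G_0$ be the union of all sets $p^{-1}[c]\subseteq G$ with $c$ clopen. By (†), each $x\in G$ has a neighbourhood contained in $G_0\cup\{x\}$. Thus $G\setminus G_0$ is discrete. Since $G_0$ is a union of at most $\kappa$ compact sets,
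$$L(G)\le\kappa+|G\setminus G_0|.$$
So (L1) implies (S).

Now let $F\subseteq X$ be closed, and let $D$ be its set of isolated points. Suppose $x\in F\setminus D$ and $N$ is as in (†). Choose $y\in F\cap N\setminus\{x\}$. Then $y\in p^{-1}[c]\subseteq N$ for some clopen $c$. Hence the nonempty sets $F\cap p^{-1}[c]$, together with the singletons from $D$, form a π-base of $F$. Thus $\pi(F)\le\kappa+|D|$, and (D7) implies (S). ∎

## 3. Proof of Theorem A

We use two further known ideas. Pairing a scale with arbitrary branches of a tree comes from [S3, §4]; compare the last section of [RS]. Topologies defined by pointwise domination, and the method of Lemma 2, are due to Todorčević [T1, T2].

### 3.1. A combinatorial lemma

Let $\langle g_i:i<\kappa\rangle$ be the sequence given by (a) or (b).

In case (a), put $\sigma=\mu=\omega$ and $\nu_n=n$. Here $\kappa$ is uncountable, since the sequence is unbounded.

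In case (b), put $\sigma=\operatorname{cf}\mu$ and $\nu_\varepsilon=\max(\sigma,\sup_{\delta<\varepsilon}\mu_\delta)$. A scale remains a scale when restricted to a cofinal set of coordinates. Since $\mu$ is a strong limit, we may thin out the coordinates and assume that
$$2^{\nu_\varepsilon}<\mu_\varepsilon\qquad(\varepsilon<\sigma).$$

In both cases $\sigma\le\mu<\kappa$, and the $\nu_\varepsilon$ are nondecreasing with supremum $\mu$. Choose $R_i\subseteq{}^\mu2$ of size $\chi_i$. Put $E_i=\{i\}\times R_i$ and $E=\bigcup_{i<\kappa}E_i$. For $e=(i,\rho)\in E$ and $\varepsilon<\sigma$, let
$$t_\varepsilon(e)=(g_i{\restriction}\varepsilon,\ \rho{\restriction}\nu_\varepsilon).$$
Altogether the functions $t_\varepsilon$ take at most $\mu$ values. In case (b), $t_\varepsilon$ takes at most $2^{\nu_\varepsilon}$ values.

**Lemma 2.** *Let $I\subseteq\kappa$ have size $\kappa$, let $e_i\in E_i$ for $i\in I$, and let $\varepsilon_0<\sigma$. There are $i<j$ in $I$ and $\varepsilon\in[\varepsilon_0,\sigma)$ such that*
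$$t_\varepsilon(e_i)=t_\varepsilon(e_j)\qquad\text{and}\qquad g_i(\delta)<g_j(\delta)\ \text{ for all }\delta\ge\varepsilon .$$

*Proof.* The last requirement implies $i<j$, so we need only arrange the displayed conditions. For each $\varepsilon$, choose $I_\varepsilon\subseteq I$ containing exactly one index for each value of the map $i\mapsto t_\varepsilon(e_i)$.

*Case (b).* The set $\bigcup_{\varepsilon\le\delta}I_\varepsilon$ has size less than $\mu_\delta$. Therefore
$$h(\delta)=\sup\Big\{g_i(\delta):i\in\bigcup_{\varepsilon\le\delta}I_\varepsilon\Big\}<\mu_\delta .$$
Choose $j\in I$ and $\varepsilon\ge\varepsilon_0$ with $h(\delta)<g_j(\delta)$ for all $\delta\ge\varepsilon$. Take $i\in I_\varepsilon$ with $t_\varepsilon(e_i)=t_\varepsilon(e_j)$. Then $g_i(\delta)\le h(\delta)<g_j(\delta)$ for all $\delta\ge\varepsilon$.

*Case (a).* Choose $\gamma<\kappa$ above the countable set $\bigcup_nI_n$. There are $m\ge\varepsilon_0$ and $J\subseteq I$ of size $\kappa$ such that $g_j{\restriction}m$ is the same for all $j\in J$, and $g_\gamma(k)<g_j(k)$ for all $j\in J$ and $k\ge m$.

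The family $\{g_j:j\in J\}$ is unbounded. So there is a least $n$ for which $\{g_j(n):j\in J\}$ is infinite, and $n\ge m$. By minimality, $t_n(e_j)$ takes only finitely many values for $j\in J$. Hence for some $i\in I_n$ the set
$$\{g_j(n):j\in J,\ t_n(e_j)=t_n(e_i)\}$$
is infinite.

Choose $l\ge n$ such that $g_i(k)<g_\gamma(k)$ for all $k\ge l$. Then choose $j\in J$ with $t_n(e_j)=t_n(e_i)$ and $g_j(n)>g_i(l)$. For $n\le k\le l$ we have
$$g_i(k)\le g_i(l)<g_j(n)\le g_j(k).$$
For $k\ge l$ we have $g_i(k)<g_\gamma(k)<g_j(k)$. So $\varepsilon=n$ works. ∎

### 3.2. The construction

The two algebras differ only in the following definition, where functions are compared pointwise:
$$C_i=\bigcup\{E_j:g_j\le g_i\}\ \text{ for }B^r,\qquad C_i=\bigcup\{E_j:g_j\ge g_i\}\ \text{ for }B^\ell .$$
For $e\in E_i$ put
$$N_\varepsilon(e)=\{f\in E:t_\varepsilon(f)=t_\varepsilon(e)\},\qquad W_\varepsilon(e)=C_i\cap N_\varepsilon(e).$$
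The sets $W_\varepsilon(e)$ decrease with $\varepsilon$ and have intersection $\{e\}$. By transitivity of $\le$, if $f\in W_\varepsilon(e)$ then $W_\varepsilon(f)\subseteq W_\varepsilon(e)$. So these sets form open neighbourhood bases for a topology on $E$.

For fixed $\varepsilon$, the sets $N_\varepsilon(e)$ partition $E$ into open sets. Each $C_i$ is open. It is also closed: if $f\in E_j$ is outside $C_i$, the required inequality between $g_j$ and $g_i$ fails at some coordinate $\delta$, and then $N_{\delta+1}(f)$ misses $C_i$. Thus every $W_\varepsilon(e)$ is clopen.

For $e\in E_i$ and $f\in E_j$ with $i\ne j$, let $\Delta(e,f)$ be the first coordinate where $g_i$ and $g_j$ differ. For $e\in E_i$ define
$$u_e=\{f\in C_i\setminus E_i:\ f\in N_{\Delta(e,f)}(e)\},$$
$$u_{e,\varepsilon}=u_e\setminus W_\varepsilon(e)=\{f\in u_e:\Delta(e,f)<\varepsilon\}.$$
For $f\in C_i$, membership in $u_{e,\varepsilon}$ depends only on $t_\varepsilon(e)$ and $t_\varepsilon(f)$. So $u_{e,\varepsilon}$ is the intersection of $C_i$ with a union of sets $N_\varepsilon(f)$, and is clopen. Moreover, both $u_{e,\varepsilon}$ and $W_\varepsilon(e)$ are determined by $(i,\varepsilon,t_\varepsilon(e))$.

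Let $B_0$ be the field of subsets of $E$ generated by all $W_\varepsilon(e)$ and $u_{e,\varepsilon}$. Then $|B_0|\le\kappa$. Put $Z=\operatorname{Ult}(B_0)$. Since $B_0$ separates points, we regard $E$ as a subset of $Z$. For $b\in B_0$, let $\widehat b$ be the corresponding clopen subset of $Z$.

All members of $B_0$ are open in $E$, so the sets $\widehat{W_\varepsilon(e)}$ form a neighbourhood base at $e$ in $Z$. Define
$$U_e=\bigcup_{\varepsilon<\sigma}\widehat{u_{e,\varepsilon}}.$$
Then $U_e\cap E=u_e$, so $U_e\cap E_i=\emptyset$ for $e\in E_i$. Also $U_e\setminus\widehat{W_\varepsilon(e)}=\widehat{u_{e,\varepsilon}}$ is clopen for every $\varepsilon$. Hence $U_e$ is relatively clopen in $Z\setminus\{e\}$.

Apply §2 to obtain $X$ and its clopen algebra, $B^r$ or $B^\ell$. Lemma 1 applies and gives the stated values of the cardinal functions. By (1), a neighbourhood base at $e^+$ in the subspace $E^+$ consists of the sets $V_\varepsilon(e)^+$, where
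$$V_\varepsilon(e)=\{e\}\cup\{f\in u_e:\Delta(e,f)\ge\varepsilon\}.$$

### 3.3. Verification

**Separated sequences that exist.** Enumerate $E$ in order type $\lambda$ so that $E_i$ precedes $E_j$ when $i<j$. Let $e\in E_i$.

In $B^r$ we have $u_e\subseteq\bigcup_{j<i}E_j$, so the pairs $(e^+,x_e)$ form a right-separated sequence. In $B^\ell$ we have $u_e\subseteq\bigcup_{j>i}E_j$, so they form a left-separated sequence.

**Separated sequences that do not exist.** Let $\langle(y_\alpha,a_\alpha):\alpha<\lambda\rangle$ be any sequence of distinct points of $X$ with clopen neighbourhoods. Suppose that it is left-separated in the case of $B^r$, or right-separated in the case of $B^\ell$.

A separated sequence in a space of weight at most $\kappa$ has at most $\kappa$ terms. So by Lemma 1(2), at most $\kappa$ of the points $y_\alpha$ lie outside $E^+$.

Any union of fewer than $\kappa$ of the sets $E_i$ has size less than $\lambda$. We can therefore recursively choose $I\subseteq\kappa$ of size $\kappa$ and increasing indices $\alpha_i$ $(i\in I)$ such that $y_{\alpha_i}=e_i^+$ with $e_i\in E_i$. Since $\sigma<\kappa$, we may shrink $I$ so that, for a single $\varepsilon_0$,
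$$V_{\varepsilon_0}(e_i)^+\subseteq a_{\alpha_i}\qquad(i\in I).$$

Take $i<j$ and $\varepsilon$ from Lemma 2. Then $g_i\le g_j$, $\Delta(e_i,e_j)=\varepsilon\ge\varepsilon_0$, and $t_\varepsilon(e_i)=t_\varepsilon(e_j)$.

* For $B^r$ this gives $e_i\in V_{\varepsilon_0}(e_j)$. So $y_{\alpha_i}\in a_{\alpha_j}$, contradicting left separation.
* For $B^\ell$ it gives $e_j\in V_{\varepsilon_0}(e_i)$. So $y_{\alpha_j}\in a_{\alpha_i}$, contradicting right separation.

**(L1) and (D7) fail.** A discrete set is both left- and right-separated. Thus (S) fails in both algebras, and Lemma 1(3) applies.

**(L0) holds.** If $f\in E_j$ and $j\ne i$, then $N_\varepsilon(f)$ misses $E_i$ for large $\varepsilon$. So $E_i^+$ is closed and discrete in $E^+$. Hence $L(E^+)\ge\chi_i$ for all $i$, and $L(E^+)=\lambda$.

This proves Theorem A. ∎

## 4. Proof of Theorem B

If an ideal has cofinality $\lambda$, we can recursively choose $\lambda$ of its elements, each outside the ideal generated by the earlier ones. This is the known implication (L1)⇒(L7).

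**Proposition 3.** *(L7) implies (L0).*

*Proof.* Let $\langle(y_\alpha,a_\alpha):\alpha<\lambda\rangle$ be right-separated. For $I\subseteq\lambda$ write $Y_I=\{y_\alpha:\alpha\in I\}$. If the order type of $I$ is an infinite regular cardinal $\chi$, the cover $\{a_\alpha:\alpha\in I\}$ shows that $L(Y_I)=\chi$.

So we may assume that $\lambda$ is singular and $L(Y_\lambda)<\lambda$. Then $Y_\lambda\subseteq\bigcup_{\alpha\in J}a_\alpha$ for some $J\subseteq\lambda$ with $|J|<\lambda$. We may assume $|J|<\chi_0$.

Recursively for $i<\kappa$, choose $\alpha_i\in J$ and $I_i\subseteq\lambda$ of order type $\chi_i$ such that
$$Y_{I_i}\subseteq a_{\alpha_i}\qquad\text{and}\qquad \min I_i>\alpha_j\ \text{ for all }j<i.$$
This is possible by the pigeonhole principle, since $\{\alpha_j:j<i\}$ is bounded in $\lambda$ and $\chi_i>|J|$ is regular.

For $j<i$, the clopen set $a_{\alpha_j}$ contains $Y_{I_j}$ and misses $Y_{I_i}$. So the sets $Y_{I_i}$ have pairwise disjoint closures, and each is closed in $Y=\bigcup_{i<\kappa}Y_{I_i}$. Hence $L(Y)\ge\chi_i$ for every $i$, and $L(Y)=\lambda$. ∎

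Next we show that even the weakest form of attainment can fail at a singular cardinal.

**Proposition 4.** *Suppose $\omega<\operatorname{cf}\lambda<\lambda$ and there is a Luzin set of size $\lambda$. Then there is an algebra with $|B|=\mathrm{hL}(B)=\lambda$ in which (L0) fails.*

*Proof.* Let $Z=\mathcal P(\mathbb Q)$ with the Cantor topology and a compatible metric. For real $r$ put
$$K_r=\{z\in Z:z\subseteq(-\infty,r)\}.$$
Each $K_r$ is a Cantor space. Choose distinct reals $r_i$ for $i<\kappa$. Recursively choose pairwise disjoint sets $E_i\subseteq K_{r_i}$ of size $\chi_i$, with $E_i$ Luzin in $K_{r_i}$. Let $E=\bigcup_iE_i$.

For $e\in E_i$, take rationals $q_n$ strictly decreasing to $r_i$. The points $z_n=e\cup\{q_n\}$ converge to $e$. Choose clopen sets $c_n$, with diameters tending to $0$, such that $z_n\in c_n\subseteq\{z:q_n\in z\}$. Then $U_e=\bigcup_nc_n$ is relatively clopen in $Z\setminus\{e\}$ and misses $K_{r_i}$. The points $z_n$ show that
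$$e\in\overline{U_e\cap K_r}\qquad\text{for every }r>r_i.\tag{2}$$

Let $X$ be given by §2. By Lemma 1, $|B|=\mathrm{hL}(B)=\lambda$, and every subspace of $X\setminus E^+$ has Lindelöf degree at most $\kappa$. It remains to show that $L(H^+)<\lambda$ for every $H\subseteq E$.

Put $H_i=H\cap E_i$. Call $i$ *exceptional* if, for some clopen $c\subseteq Z$, the number $r_i$ is the minimum of $\{r_j:c\cap H_j\neq\emptyset\}$. There are only countably many exceptional indices. Let $H'$ consist of all of $H_i$ for exceptional $i$, together with a countable dense subset (in the topology of $Z$) of every other $H_i$. Since $\kappa>\omega$, we have $|H'|<\lambda$.

Given a cover of $H^+$ by open subsets of $X$, choose at most $|H'|$ members covering $(H')^+$. Let $G$ be their union. Let $O$ be the union of the clopen $c\subseteq Z$ with $p^{-1}[c]\subseteq G$.

We claim that $H_i\subseteq\overline{O\cap K_{r_i}}$ for every non-exceptional $i$. Let $c$ be a clopen set meeting $H_i$. Then $c$ meets some $H_j$ with $r_j<r_i$, so there is $e\in c\cap H_j\cap H'$. Since $e^+\in G$, by (1) there is a clopen $c'$ with $e\in c'\subseteq c$ and $c'\cap U_e\subseteq O$. By (2), $c'\cap U_e$ meets $K_{r_i}$. Thus $c$ meets $O\cap K_{r_i}$, proving the claim.

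For non-exceptional $i$, it follows that $H_i\setminus O$ lies in $\overline{O\cap K_{r_i}}\setminus O$. That set is nowhere dense in $K_{r_i}$, so $H_i\setminus O$ is countable. Thus $G$ contains all but at most $\kappa$ points of $H^+$. Consequently $L(H^+)\le|H'|+\kappa<\lambda$. ∎

To finish Theorem B, suppose there is a Luzin set of size $\lambda=\aleph_{\omega_1}$. Its subsets of size $\aleph_1$ are nonmeagre, so $\mathfrak b=\aleph_1$. Hence hypothesis (a) of Theorem A holds. The four combinations are realized as follows.

| Algebra | (L1) | (L7) | (L0) |
|---|---|---|---|
| finite–cofinite algebra on $\lambda$ | yes | yes | yes |
| $B^r$ | no | yes | yes |
| $B^\ell$ | no | no | yes |
| the algebra of Proposition 4 | no | no | no |

This proves Theorem B. ∎

## 5. Proof of Theorem C

We use two classical theorems.

* **Hajnal's free set theorem** [H]. If $|W|=\lambda$ is infinite, $\chi<\lambda$ and $f:W\to[W]^{<\chi}$, there is $W'\subseteq W$ of size $\lambda$ with $x\notin f(y)$ for all distinct $x,y\in W'$.
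* **Šapirovskiĭ's inequality** [Ša]. For a compact Hausdorff space $K$, $\mathrm{hd}(K)$ is at most the successor of $s(K)$.

### 5.1. Singular $\lambda$

It suffices to prove (D7)⇒(S). The first lemma gives a short direct route to the part of the Juhász–Shelah theorem that we need.

**Lemma 5.** *Let $K$ be a Boolean space whose π-weight $\lambda$ is singular. Then $K$ has a dense subspace of density $\lambda$ or a discrete subspace of size $\lambda$.*

*Proof.* Let $P_i$ be the set of points of $K$ having a local π-base of size at most $\chi_i$. If some $P_i$ is dense, then $d(P_i)\le\pi(K)\le d(P_i)\cdot\chi_i$, so $d(P_i)=\lambda$.

Otherwise choose nonempty clopen sets $b_i$ disjoint from $P_i$. We construct clopen sets $a_\alpha$ for $\alpha<\lambda$. Write $A_\alpha$ for the algebra generated by $\{b_i:i<\kappa\}\cup\{a_\beta:\beta<\alpha\}$. We require:

* (i) $a_\alpha\not\subseteq\bigcup_{\beta<\alpha}a_\beta$;
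* (ii) $a_\alpha$ contains no nonempty member of $A_\alpha$.

At every stage, (ii) has the following consequence:

* (iii) no nonempty member of $A_\gamma$ is covered by the sets $a_\beta$, $\beta\ge\gamma$, chosen so far.

Indeed, by compactness it suffices to consider finitely many $a_\beta$. Subtract them in increasing order of index. Just before $a_\beta$ is subtracted, the remainder is a nonempty member of $A_\beta$. By (ii) it stays nonempty.

At stage $\alpha$, choose $i$ with $|A_\alpha|\le\chi_i$. By (iii) with $\gamma=0$, there is $y\in b_i\setminus\bigcup_{\beta<\alpha}a_\beta$. Since $y\notin P_i$, some clopen neighbourhood $a_\alpha$ of $y$ satisfies (ii). The point $y$ witnesses (i).

For finite $u\subseteq\alpha$, the set $a_\alpha\setminus\bigcup_{\beta\in u}a_\beta$ is a nonempty member of $A_{\alpha+1}$. By (iii), it is not covered by the $a_\beta$ with $\beta>\alpha$. Compactness now gives a point in $a_\alpha\setminus\bigcup_{\beta\ne\alpha}a_\beta$ for every $\alpha$. These points form a discrete set of size $\lambda$. ∎

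**Proposition 6.** *If the π-weight $\lambda$ of a Boolean space $K$ is singular and prevalent, then $K$ has a discrete subspace of size $\lambda$.*

*Proof.* Suppose not. By Lemma 5 there is a dense $Y\subseteq K$ with $d(Y)=\lambda$.

We may assume that $K$ has exactly $\lambda$ clopen sets. To see this, map $K$ onto the Stone space of a subalgebra of size $\lambda$ containing a π-base. A subset of $K$ is dense exactly when its image is dense, so the image of $Y$ has density $\lambda$. Discrete subspaces of the image lift to $K$.

For $T\subseteq Y$ put
$$\varphi(T)=\min\{|C|:C\subseteq Y,\ T\subseteq\overline C\}.$$
Call $T$ *small* if $\varphi(T)<\lambda$. The union of two small sets is small, and $Y$ is not small.

The first step adapts Rinot's construction of stable subsets of a poset [R1, §2].

**Step 1.** *There is $A\subseteq Y$ with $|A|<\lambda$ such that $Y\setminus\bigcup\mathcal V$ is not small whenever $\mathcal V$ is a family of fewer than $\kappa$ clopen sets, each missing $A$.*

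First observe that, given sets $T_\alpha\subseteq Y$ for $\alpha<\lambda$, some subset of $Y$ of size at most $\kappa$ is contained in no small $T_\alpha$. Indeed, for each $i<\kappa$ the set
$$\bigcup\{T_\alpha:\alpha<\chi_i,\ \varphi(T_\alpha)\le\chi_i\}$$
has $\varphi$-value at most $\chi_i$. Choose one point of $Y$ outside each of these $\kappa$ unions.

By prevalence, there are an infinite $\theta<\lambda$ and families $\mathcal C_\alpha$ $(\alpha<\lambda)$ of at most $\theta$ clopen sets each, such that every family of fewer than $\kappa$ clopen sets is contained in some $\mathcal C_\alpha$.

Build an increasing continuous sequence $\langle A_\xi:\xi\le\theta^+\rangle$ of subsets of $Y$, starting with $A_0=\emptyset$. Given $A_\xi$, put
$$T_{\alpha,\xi}=Y\setminus\bigcup\{v\in\mathcal C_\alpha:v\cap A_\xi=\emptyset\}.$$
By the observation, we can add at most $\kappa$ points so that $A_{\xi+1}$ is contained in no small $T_{\alpha,\xi}$, $\alpha<\lambda$. Let $A=A_{\theta^+}$. Then $|A|\le\theta^+\cdot\kappa<\lambda$.

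Let $\mathcal V$ be as in the statement, and choose $\alpha$ with $\mathcal V\subseteq\mathcal C_\alpha$. Since $|\mathcal C_\alpha|\le\theta$, there is $\xi<\theta^+$ such that every member of $\mathcal C_\alpha$ meeting $A$ already meets $A_\xi$. Then
$$A_{\xi+1}\subseteq A\subseteq T_{\alpha,\xi}\subseteq Y\setminus\bigcup\mathcal V .$$
So $T_{\alpha,\xi}$ is not small, and neither is $Y\setminus\bigcup\mathcal V$.

**Step 2.** *Suppose $T\subseteq Y$ is not small, $C\subseteq Y$ has size less than $\lambda$, and $\chi<\lambda$ is infinite. Then some clopen $v$ misses $C$ and contains a left-separated subset of $T$ of size $\chi$.*

The set $T\setminus\overline C$ is not small, so it has no dense subset of size less than $\lambda$. By recursion it contains a left-separated set $W$ of size $\lambda$. For $y\in W$, choose a clopen $v_y\ni y$ missing $C$.

If $|v_y\cap W|<\chi$ for every $y\in W$, Hajnal's theorem gives a discrete subset of $W$ of size $\lambda$, contrary to our assumption. So some $v_y$ works.

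**Step 3.** Recursively for $i<\kappa$, choose a clopen $v_i$ and a left-separated $Q_i\subseteq Y$ of size $\chi_i^{++}$ such that
$$v_i\cap\Big(A\cup\bigcup_{j<i}Q_j\Big)=\emptyset,\qquad Q_i\subseteq v_i\setminus\bigcup_{j<i}v_j .$$
Step 2 allows this, because $Y\setminus\bigcup_{j<i}v_j$ is not small by Step 1, and $A\cup\bigcup_{j<i}Q_j$ has size less than $\lambda$.

Since all $v_j$ are clopen,
$$\overline{Q_i}\subseteq v_i\setminus\bigcup_{j\ne i}v_j .$$
We have $\mathrm{hd}(\overline{Q_i})\ge\chi_i^{++}$. By Šapirovskiĭ's inequality, $\overline{Q_i}$ contains a discrete set $D_i$ of size $\chi_i$. The sets $v_i$ separate the $D_i$ from one another. So $\bigcup_{i<\kappa}D_i$ is discrete and has size $\lambda$, a contradiction. ∎

Applying Proposition 6 to a closed set witnessing (D7) gives (S). This proves the singular case.

### 5.2. Regular $\lambda$

It suffices to prove (D5)⇒(D8). This is a standard free-sequence argument, included for completeness.

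Let $\langle(y_\alpha,a_\alpha):\alpha<\lambda\rangle$ be left-separated. Put $F_\alpha=\overline{\{y_\beta:\beta<\alpha\}}$ and $G=\bigcup_{\alpha<\lambda}F_\alpha$. Every subset of $G$ of size less than $\lambda$ lies in some $F_\alpha$, and $y_\alpha\notin F_\alpha$. Hence $d(G)=\lambda$, and we are done if $G$ is closed.

Otherwise fix $z\in\overline G\setminus G$. Recursively for $\xi<\lambda$, choose a clopen $c_\xi\ni z$ missing $\{z_\eta:\eta<\xi\}$, and then a point $z_\xi\in G\cap\bigcap_{\eta\le\xi}c_\eta$.

The set $c_\xi$ exists because the earlier points lie in one $F_\alpha$. For $z_\xi$, note that every finite intersection of the sets $c_\eta$, $\eta\le\xi$, meets $G$. There are fewer than $\lambda$ such intersections, so they all meet one $F_\alpha$. Compactness of $F_\alpha$ gives $z_\xi$.

Now $z_\eta\in c_\xi$ exactly when $\eta\ge\xi$. So $c_\xi\setminus c_{\xi+1}$ isolates $z_\xi$ among the $z_\eta$. Thus (S) holds, and hence (D8). This proves Theorem C. ∎
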